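\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\triangleleft$}}{\end{proof}}

\newcommand{\BW}{\textsc{Bandwidth}}
\newcommand{\TRP}{\textsc{Two-Row Packing}}
\DeclareMathOperator{\bw}{bw}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\down}{down}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}

\title{Bandwidth on Permutation Graphs:\\ NP-Completeness and an Approximation Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

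\begin{document}
\maketitle

\begin{abstract}
In the {\BW} problem, the vertices of a graph have to be arranged in a row so that adjacent vertices are at most $b$ positions apart.
The problem is solvable in polynomial time on interval graphs, cographs, and bipartite permutation graphs, and it is NP-complete on cocomparability graphs.
Its complexity on permutation graphs has been a long-standing gap in this picture, and the best known approximation ratio for this class is $2$.
We settle both the complexity and the best achievable ratio.
First, we give a polynomial-time approximation scheme for permutation graphs, which extends to trapezoid graphs and to cocomparability graphs of bounded clique number.
Second, we prove that {\BW} is NP-complete on permutation graphs, already for clique number $3$.
Unless $\mathrm{P}=\mathrm{NP}$, this bound on the clique number cannot be lowered.
It follows that computing the linear discrepancy is NP-hard for posets of dimension $2$ and width $3$.
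\end{abstract}

\section{Introduction}\label{sec:intro}

An \emph{ordering} of an $n$-vertex graph $G$ is a bijection $\pi\colon V(G)\to\{1,\dots,n\}$.
The input of {\BW} is a graph $G$ together with an integer $b$, and the task is to decide if some ordering satisfies $|\pi(u)-\pi(v)|\le b$ for every edge $\{u,v\}$.
The problem originates in computations with sparse matrices and is among the oldest graph layout problems~\cite{CCDG82}.

{\BW} is NP-complete~\cite{Pap76}, and few restrictions on the input help.
It stays NP-complete on trees of maximum degree~$3$~\cite{GGJK78}, caterpillars of hair length~$3$~\cite{Mon86}, convex bipartite graphs~\cite{STU12}, and cobipartite graphs~\cite{KKM99,PS97}.
On caterpillars it is even NP-hard to approximate within any constant factor~\cite{DFU11}.
The short list of polynomial cases includes caterpillars of hair length at most~$2$~\cite{APSZ81}, interval graphs~\cite{KV90}, cographs~\cite{Yan97}, chain graphs~\cite{KKM98}, and, by a result of Heggernes, Kratsch, and Meister~\cite{HKM09}, bipartite permutation graphs.

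The last three of these classes consist of \emph{permutation graphs}, the intersection graphs of segments that join two parallel lines.
On permutation graphs, treewidth and pathwidth can be computed in polynomial time~\cite{BKK95}.
For bandwidth, Kloks, Kratsch, and M\"uller~\cite{KKM99} gave in 1995 a $2$-approximation for permutation graphs, trapezoid graphs, and more generally AT-free graphs.
Later, Golovach et al.~\cite{GHKLMS11} showed that on AT-free graphs the problem is fixed-parameter tractable in~$b$.
To the best of our knowledge, no better ratio has been found for permutation or trapezoid graphs, and it has remained open for both classes whether {\BW} is solvable in polynomial time.

The question also has a meaning in order theory.
The \emph{linear discrepancy} of a poset is the least $b$ such that some linear extension keeps all incomparable pairs within distance $b$.
Fishburn, Tanenbaum, and Trenk~\cite{FTT01} proved that it equals the bandwidth of the incomparability graph.
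Thus the bandwidth of permutation graphs is the linear discrepancy of posets of dimension at most~$2$.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[font=\small,
 easy/.style={draw,rounded corners,fill=green!20,align=center},
 hard/.style={draw,double,fill=red!20,align=center}]
\node[easy] (bp) at (0,0) {bipartite permutation~\cite{HKM09}};
\node[hard] (p3) at (0,1.3) {permutation with $\omega\le 3$\\ (Theorem~\ref{thm:hard})};
\node[easy] (co) at (-4.4,1.3) {cographs~\cite{Yan97}};
\node[hard] (pe) at (0,2.6) {permutation};
\node[easy] (in) at (4.4,2.6) {interval~\cite{KV90}};
\node[hard] (tr) at (0,3.9) {trapezoid\\ (PTAS by Theorem~\ref{thm:ptas})};
\node[hard] (cb) at (-4.4,3.9) {cobipartite~\cite{KKM99,PS97}};
\node[hard] (cc) at (0,5.2) {cocomparability};
\foreach \s/\t in {bp/p3,p3/pe,co/pe,pe/tr,in/tr,tr/cc,cb/cc} \draw[thick,->] (\s)--(\t);
\end{tikzpicture}
\caption{{\BW} on subclasses of cocomparability graphs, where $\omega$ is the clique number.
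Arrows point to superclasses.
Rounded boxes are polynomial cases and doubly framed boxes are NP-complete cases.}
\label{fig:classes}
\end{figure}

\paragraph{Our contribution.}
We prove one positive and one negative result; Figure~\ref{fig:classes} places them among the known ones.
The positive result is a polynomial-time approximation scheme (PTAS) for permutation and trapezoid graphs, which replaces the ratio~$2$ of~\cite{KKM99} by $1+\varepsilon$ (Theorem~\ref{thm:ptas}).

The negative result, which is our main one, shows that the error cannot be removed: {\BW} is NP-complete on permutation graphs of clique number at most~$3$ (Theorem~\ref{thm:hard}).
Permutation graphs of clique number at most~$2$ are bipartite, so together with~\cite{HKM09} this determines the complexity for every bound on the clique number.

Our reduction starts from an idea of Gima, Kim, K\"ohler, Melissinos, and Vasilakis~\cite{GKKMV25}, who proved that {\BW} is W[1]-hard for the cluster vertex deletion number.
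They represent the bins of a packing problem as gaps between \emph{delimiters}, fix the delimiters by paths that must be fully stretched between the two ends of the ordering, and control the packing by tying it to a copy of itself with edges of maximum stretch.
Their graphs are not permutation graphs, since the edges that tie two items to their copies lie on an induced $6$-cycle.
We therefore tie only delimiters to their copies, leave the positions of most delimiters free, and make many copies.
The hardness then comes from a new packing problem, in which the items are fixed and the bin boundaries have to be chosen.

\paragraph{Related work.}
We use three further known ideas.
Repeating a construction until a monotone quantity stops changing is familiar from the lower bounds of Lokshtanov, Marx, and Saurabh~\cite{LMS18}.
The cuts in our PTAS are an order-theoretic form of the scanlines of Bodlaender, Kloks, and Kratsch~\cite{BKK95}.
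Grouping positions into buckets is standard in exponential-time approximation of bandwidth~\cite{CP10,FGK13}.
Among recent results, Chudnovsky, Lokshtanov, and Nevo~\cite{CLN26} gave a parameterized approximation algorithm for general graphs.
Bodlaender and Mallem~\cite{BM26} proved that \textsc{Directed Bandwidth} is XNLP-complete parameterized by $b$ plus the width of the input digraph.
In that problem the distance bound applies to arcs, whereas here it applies to all incomparable pairs.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:ptas} contains the approximation scheme and Section~\ref{sec:hard} the hardness proof; they can be read independently.
Section~\ref{sec:conclusion} lists some open questions.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and $\mathbb{N}$ contains $0$.
All intervals are sets of integers: $[x,y]=\{z\in\mathbb{Z} : x\le z\le y\}$, $(x,y]=[x+1,y]$, and $[y]=[1,y]$.
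The \emph{stretch} of an edge $\{u,v\}$ in an ordering $\pi$ is $|\pi(u)-\pi(v)|$, and the stretch of $\pi$ is the largest stretch of an edge.
The \emph{bandwidth} $\bw(G)$ is the least stretch of an ordering of $G$.
We write $\omega(G)$ for the clique number.

Let $P=(V,\prec)$ be a poset, where $\prec$ is strict.
Its \emph{incomparability graph} has vertex set $V$ and an edge between every two distinct incomparable elements.
Such graphs are called \emph{cocomparability graphs}.
The \emph{width} of $P$ is the largest size of an antichain, that is, the clique number of this graph.
An ordering $\pi$ is a \emph{linear extension} of $P$ if $u\prec v$ implies $\pi(u)<\pi(v)$.

The poset $P$ has \emph{dimension at most $2$} if there are two lists $L_1,L_2$, each containing every element once, such that $u\prec v$ exactly when $u$ precedes $v$ in both.
The incomparability graphs of these posets are the \emph{permutation graphs}.
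More generally, assign to each element an interval on each of two lines, and let $u\prec v$ when the interval of $u$ lies entirely to the left of that of $v$ on both lines.
The incomparability graphs of these posets are the \emph{trapezoid graphs}.
In polynomial time one can compute a poset for a given cocomparability graph~\cite{MS99}, and an interval representation as above for a given trapezoid graph~\cite{MS94}.

Both of our proofs use the following theorem.

\begin{theorem}[Fishburn, Tanenbaum, and Trenk~\cite{FTT01}]\label{thm:ftt}
If $G$ is the incomparability graph of a finite poset $P$, then some linear extension of $P$ has stretch $\bw(G)$.
\end{theorem}

\section{An approximation scheme for permutation graphs}\label{sec:ptas}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:ptas}
Given an $n$-vertex graph $G$ and a rational $\varepsilon\in\mathbb{Q}$ with $0<\varepsilon\le1$, an ordering of stretch at most $(1+\varepsilon)\bw(G)$ can be computed
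\begin{itemize}
\item in time $n^{O(1/\varepsilon)}$ if $G$ is a trapezoid graph, and in particular if it is a permutation graph,
\item in time $n^{O(\omega(G)/\varepsilon)}$ if $G$ is a cocomparability graph.
\end{itemize}
\end{theorem}

\paragraph{Proof overview.}
We divide the positions into buckets of size about $\varepsilon b/2$.
There are too many candidates for the set of vertices in the first $i$ buckets, so we replace this set by a \emph{cut} of the poset, and the number of cuts is polynomial.
A sequence of cuts gives each vertex an interval of permitted positions, and Hall's theorem tells us whether all vertices can be placed.
For two distant cuts, Hall's condition follows from conditions on each cut alone.
It therefore suffices to compare cuts that are $O(1/\varepsilon)$ buckets apart, which dynamic programming can do.

\subsection{Cuts and buckets}

Let $G$ be the incomparability graph of $P=(V,\prec)$ and let $n=|V|$.
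For $W\subseteq V$ put
\[
\up(W)=\{v\in V : w\prec v\text{ for all }w\in W\},\qquad
\down(W)=\{v\in V : v\prec w\text{ for all }w\in W\}.
\]
The \emph{cut of $W$} is the pair $(D,R)$ with $D=\down(\up(W))$ and $R=V\setminus\up(W)$.
We write $c(P)$ for the number of distinct cuts.

\begin{observation}\label{obs:cut}
Let $(D,R)$ be the cut of $W$.
Then $W\subseteq D\subseteq R$, and every neighbor of a vertex of $D$ belongs to $R$.
If $(D',R')$ is the cut of a superset of $W$, then $D\subseteq D'$ and $R\subseteq R'$.
\end{observation}

Indeed, every vertex outside $R$ is strictly above all of $D$, and both $\up$ and $\down$ reverse inclusions.

\begin{lemma}\label{lem:count}
The cuts of $P$ can be listed in time polynomial in $n+c(P)$.
Moreover, $c(P)\le (n+1)^{\omega(G)}$, and $c(P)\le n^2+1$ if $P$ is given by intervals on two lines.
\end{lemma}

\begin{proof}
A cut is determined by the set $\up(W)$.
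These sets are generated from $\up(\emptyset)=V$ by repeatedly intersecting with sets $\up(\{w\})$, which gives the listing algorithm.
The set $\up(W)$ depends only on the maximal elements of $W$, and these form a clique of $G$.
If $P$ is given by intervals on two lines and $W\neq\emptyset$, then $\up(W)$ depends only on the rightmost endpoint of an interval of $W$ on each line.
\end{proof}

Fix an integer $b\ge1$ and define
\[
q=\lfloor \varepsilon b/2\rfloor+1,\qquad k=\lceil b/q\rceil,\qquad s=\lceil n/q\rceil,\qquad t_i=\min\{iq,n\}\quad (i\in\mathbb{N}).
\]
The \emph{buckets} are the intervals $(t_{i-1},t_i]$ for $i\in[s]$.
Note that $1\le k\le\lceil 2/\varepsilon\rceil$ and $b\le kq\le b+q-1$.

\subsection{Nice sequences}

\begin{definition}
A sequence $(D_1,R_1),\dots,(D_s,R_s)$ of cuts is \emph{nice for $b$} if
\begin{description}
\item[(N1)] $D_i\subseteq D_{i+1}$ and $R_i\subseteq R_{i+1}$ for all $i\in[s-1]$,
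\item[(N2)] $|D_i|\ge t_i$ and $|R_i|\le t_{i+k}$ for all $i\in[s]$,
\item[(N3)] $|R_j\setminus D_i|\le t_{j+k}-t_i$ for all $i,j\in[s]$ with $j<i\le j+k$.
\end{description}
\end{definition}

\begin{lemma}\label{lem:nice-exists}
If $\bw(G)\le b$, then there is a sequence that is nice for $b$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:ftt}, $P$ has a linear extension $\pi$ of stretch at most $b$.
Let $W_i=\pi^{-1}([t_i])$ and let $(D_i,R_i)$ be the cut of $W_i$.
Observation~\ref{obs:cut} gives (N1) and $W_i\subseteq D_i$.
A vertex $v\notin W_{i+k}$ has $\pi(v)>(i+k)q\ge t_i+b$.
It thus comes after all vertices of $W_i$ and is adjacent to none of them, so $v\in\up(W_i)$.
This shows that $R_i\subseteq W_{i+k}$.
Now (N2) is immediate, and (N3) follows from $R_j\setminus D_i\subseteq W_{j+k}\setminus W_i$.
\end{proof}

\begin{lemma}\label{lem:nice-order}
From a sequence that is nice for $b$, an ordering of stretch at most $(1+\varepsilon)b$ can be computed in polynomial time.
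\end{lemma}

\begin{proof}
Put $D_0=\emptyset$, and note that $D_s=R_s=V$ by (N2).
We have
\begin{equation}\label{eq:hall}
|R_j\setminus D_i|\le t_{j+k}-t_i\qquad\text{for all } i\in[0,s]\text{ and } j\in[s]\text{ with } i\le j+k.
\end{equation}
For $i>j$ this is (N3).
For $i\le j$ we have $D_i\subseteq D_j\subseteq R_j$, so the left-hand side is $|R_j|-|D_i|$ and (N2) applies.

For $v\in V$, let $i_v$ be the largest index with $v\notin D_{i_v}$, and let $j_v$ be the smallest index with $v\in R_{j_v}$.
The permitted positions of $v$ are $T_v=(t_{i_v},t_{j_v+k}]$.
If $i_v\ge j_v+k$, then $v\in R_{j_v}\setminus D_{j_v+k}$, but this set is empty by~\eqref{eq:hall}.
Hence $i_v<j_v+k$.
Since $v\in R_{j_v}\setminus D_{i_v}$, inequality~\eqref{eq:hall} also shows that $T_v\ne\emptyset$.

We verify Hall's condition $|\bigcup_{v\in Z}T_v|\ge|Z|$ for nonempty $Z\subseteq V$.
Treating the maximal intervals of the union separately, we may assume that the union is a single interval.
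It then equals $(t_i,t_{j+k}]$, where $i=\min_{v\in Z}i_v$ and $j=\max_{v\in Z}j_v$.
As $Z\subseteq R_j\setminus D_i$, the condition follows from~\eqref{eq:hall}.
A bipartite matching algorithm therefore finds an ordering $\pi$ with $\pi(v)\in T_v$ for all $v$.

Let $\{u,v\}$ be an edge with $\pi(u)<\pi(v)$.
Since $u\in D_{i_u+1}$, Observation~\ref{obs:cut} gives $v\in R_{i_u+1}$, so $j_v\le i_u+1$.
Consequently,
\[
\pi(v)-\pi(u)\le t_{i_u+1+k}-t_{i_u}-1\le (k+1)q-1\le b+2(q-1)\le(1+\varepsilon)b.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
We may assume that $G$ has an edge.
Compute a poset $P$ for $G$, given by intervals on two lines in the trapezoid case, and list its cuts.
Each condition in (N1)--(N3) involves cuts whose indices differ by at most $k$.
For a fixed $b$ we can thus search for a nice sequence by dynamic programming from left to right, where a state consists of an index and the last (at most) $k$ cuts.
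This takes time $c(P)^{k+1}n^{O(1)}$.
By Lemma~\ref{lem:nice-exists}, the least $b\in[n]$ for which the search succeeds is at most $\bw(G)$.
We return the ordering of Lemma~\ref{lem:nice-order} for this $b$.
The running times follow from Lemma~\ref{lem:count} and $k\le\lceil2/\varepsilon\rceil$.
\end{proof}

\section{NP-completeness on permutation graphs of clique number three}\label{sec:hard}

We reduce \textsc{3-SAT} to {\BW} by way of a packing problem.
Let $N$ and $r$ be positive integers, and call the elements of $[N]$ \emph{cells}.
A \emph{division} is a pair of integer sequences
\[
0=x_0\le x_1\le\dots\le x_r=N\qquad\text{and}\qquad 0=y_0\le y_1\le\dots\le y_r=N.
\]
It defines two rows of \emph{bins} over the same cells, namely $I_j=(x_{j-1},x_j]$ and $J_j=(y_{j-1},y_j]$ for $j\in[r]$.
A \emph{demand} is a pair $(\alpha,\beta)\in\mathbb{N}^r\times\mathbb{N}^r$ whose $2r$ entries sum to at most $N$.
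A division \emph{serves} this demand if there are $2r$ pairwise disjoint sets $X_j\subseteq I_j$ and $Y_j\subseteq J_j$ with $|X_j|=\alpha_j$ and $|Y_j|=\beta_j$ for all $j\in[r]$.

\begin{center}
\fbox{\parbox{0.92\textwidth}{
{\TRP}\\
\textbf{Instance:} Positive integers $N$ and $r$ in unary, and a list of $m\ge1$ demands.\\
\textbf{Goal:} Decide if one division serves each of the demands.}}
\end{center}

The sets $X_j,Y_j$ may differ from one demand to the next; only the division is shared.

Here is the intuition for the link to {\BW}.
For each demand we make a \emph{block} of $b$ vertices.
It consists of two chains of the poset, one per row, in which delimiters alternate with groups of items, and of a third chain of fillers for the unused cells.
Interleaving the three chains amounts to choosing a division that serves the demand.
We still have to force all blocks to choose the same division.
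To this end, each delimiter is made adjacent to its copy in the next block.
Consecutive blocks start $b$ positions apart, so relative to the start of its block, a delimiter can only move to the left from one block to the next.
If the list of demands is repeated often enough, there is a repetition during which no delimiter moves.
The links of one row between two consecutive blocks can be created in one of the two lists defining the poset, and the links of the other row in the other list.
This is why two rows fit into dimension~$2$.

\begin{theorem}\label{thm:hard}
{\BW} is NP-complete on permutation graphs of clique number at most~$3$.
\end{theorem}

\subsection{From Two-Row Packing to Bandwidth}\label{sec:graph}

\paragraph{Construction.}
Take an instance of {\TRP} with parameters $N,r,m$, and set
\[
b=N+2r\qquad\text{and}\qquad h=2rbm.
\]
We define a poset $P$ whose elements are grouped into blocks $0,1,\dots,h+1$.
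Every group of vertices introduced below comes with a fixed order and is treated as a list.
Juxtaposition denotes concatenation, and $\rho$ ranges over the two rows $1$ and $2$.

\subparagraph{Inner blocks.}
Split the blocks $1,\dots,h$ into $2rb$ \emph{rounds} of $m$ consecutive blocks.
In each round, assign the $m$ demands bijectively to the blocks.
Let $i\in[h]$ and let $(\alpha,\beta)$ be the demand of block $i$.
This block contains \emph{delimiters} $d^i_{\rho,j}$ for $j\in[0,r-1]$, and groups $A^i_{\rho,j}$ of \emph{items} for $j\in[r]$, where $|A^i_{1,j}|=\alpha_j$ and $|A^i_{2,j}|=\beta_j$.
We put
\[
S^i_\rho=d^i_{\rho,0}\;A^i_{\rho,1}\;d^i_{\rho,1}\;A^i_{\rho,2}\;\cdots\;d^i_{\rho,r-1}\;A^i_{\rho,r}.
\]
The block also contains a group $F^i$ of $N-\sum_j(\alpha_j+\beta_j)$ \emph{fillers}, so it has exactly $b$ vertices.

\subparagraph{Boundary blocks.}
Block $0$ is a group $F^0$ of $b-1$ fillers.
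Block $h+1$ consists of a group $F^{h+1}$ of $b-1$ fillers and two delimiters $d^{h+1}_{1,0},d^{h+1}_{2,0}$.
Let $S^{h+1}_\rho$ be the list containing only $d^{h+1}_{\rho,0}$.
In total there are $n=(h+2)b$ vertices.

\subparagraph{Merged lists.}
For $i\in[h-1]$, let $M^i_\rho$ be the concatenation, for $j=1,\dots,r$ in this order, of the lists
\[
d^{i+1}_{\rho,j-1}\;\;d^i_{\rho,j-1}\;\;A^i_{\rho,j}\;\;A^{i+1}_{\rho,j}.
\]
Let $M^0_\rho$ be the list $S^1_\rho$ with $F^0$ inserted directly after $d^1_{\rho,0}$.
Finally, let $M^h_\rho=S^{h+1}_\rho\,S^h_\rho$ and $M^{h+1}_\rho=S^{h+1}_\rho$.
For every $i\in[h+1]$, the list $S^i_\rho$ is a subsequence of both $M^{i-1}_\rho$ and $M^i_\rho$.

\subparagraph{The poset.}
Define
\begin{align*}
L_1&=M^0_1\;F^1\;M^1_2\;F^2\;M^2_1\;F^3\;M^3_2\;\cdots\;F^h\;M^h_1\;F^{h+1}\;M^{h+1}_2,\\
L_2&=M^0_2\;F^1\;M^1_1\;F^2\;M^2_2\;F^3\;M^3_1\;\cdots\;F^h\;M^h_2\;F^{h+1}\;M^{h+1}_1,
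\end{align*}
where the rows alternate (recall that $h$ is even).
Since $M^{i-1}_\rho$ and $M^i_\rho$ belong to different lists, each vertex occurs exactly once in $L_1$ and exactly once in $L_2$.
Let $u\prec v$ if $u$ precedes $v$ in both lists.
This defines $P$, and $G$ is its incomparability graph.
The instance $(G,b)$ can be built in polynomial time.

\begin{lemma}\label{lem:structure}
The poset $P$ and the graph $G$ have the following properties.
\begin{enumerate}
\item[(a)] Each of $S^1_1S^2_2S^3_1\cdots S^{h+1}_1$, \ $S^1_2S^2_1S^3_2\cdots S^{h+1}_2$, and $F^0F^1\cdots F^{h+1}$ is an increasing chain of $P$.
Hence $G$ is a permutation graph with $\omega(G)\le3$.
\item[(b)] The vertices $d^1_{1,0},d^1_{2,0}$ are minimal in $P$, and $d^{h+1}_{1,0},d^{h+1}_{2,0}$ are maximal.
\item[(c)] The vertices of $F^0$ have no neighbors other than $d^1_{1,0}$ and $d^1_{2,0}$.
\item[(d)] Let $u$ be in block $i$ and $v$ in block $i'$, where $1\le i<i'$.
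Then $u$ and $v$ are adjacent if and only if $i'=i+1$ and, for some $\rho$ and $j$, we have $u\in S^i_\rho$, $v\in S^{i+1}_\rho$, $d^i_{\rho,j}\preceq u$, and $v\preceq d^{i+1}_{\rho,j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The parts $S^1_1,S^2_2,S^3_1,\dots$ are subsequences of $M^0_1,M^1_2,M^2_1,\dots$ in $L_1$, and of $M^1_1,M^2_2,M^3_1,\dots$ in $L_2$.
So they form a chain, and the second chain is symmetric.
The fillers appear in the same order in both lists.
The three chains cover $P$, which proves~(a).
The four vertices in (b) are the first and last entries of $L_1$ and $L_2$.
For~(c), note that in each list $F^0$ directly follows the first entry.

For~(d), observe that in each list $u$ occurs no later than the merged list with superscript $i$, and $v$ occurs no earlier than the merged list with superscript $i'-1$.
So $v$ can precede $u$ only if $i'=i+1$ and both belong to the same $M^i_\rho$, that is, $u\in S^i_\rho$ and $v\in S^{i+1}_\rho$.
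In this case the other list has $u$ in $M^{i-1}_\rho$ and $v$ in $M^{i+1}_\rho$, so $u$ and $v$ are adjacent exactly when $v$ precedes $u$ in $M^i_\rho$.
For $i=h$ this always holds, and so does the stated condition with $j=0$.
For $i<h$, let $j$ be largest with $d^i_{\rho,j}\preceq u$.
The vertices of $S^{i+1}_\rho$ that precede $u$ in $M^i_\rho$ are exactly those up to and including $d^{i+1}_{\rho,j}$.
\end{proof}

In particular, each delimiter is adjacent to its copy in the next block whenever that copy exists.

\begin{lemma}\label{lem:forward}
If some division serves all demands, then $\bw(G)\le b$.
\end{lemma}

\begin{proof}
We first make a template of length $b$.
Write down the cells $1,\dots,N$.
For $j\in[0,r-1]$, insert a marker $(1,j)$ with exactly $x_j$ cells to its left and a marker $(2,j)$ with exactly $y_j$ cells to its left.
Markers that fall in the same place are sorted by $j$ and then by row.
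The template thus begins with $(1,0),(2,0)$.

Place $F^0$ on $[b-1]$.
For $i\in[h]$, place block $i$ on $[ib,(i+1)b-1]$ according to the template, as follows.
The delimiter $d^i_{\rho,j}$ takes the place of the marker $(\rho,j)$.
Choose sets $X_j,Y_j$ that witness that the demand of block $i$ is served.
The items of $A^i_{1,j}$ and $A^i_{2,j}$ take, in order, the cells of $X_j$ and $Y_j$ respectively, and the fillers take the remaining cells.
Last, place $d^{h+1}_{1,0}$, $d^{h+1}_{2,0}$, and $F^{h+1}$ in this order on $[(h+1)b,(h+2)b]$.
In the resulting ordering $\pi$, each list $S^i_\rho$ appears in order, and each delimiter is exactly $b$ positions before its copy in the next block.

Every block occupies at most $b+1$ consecutive positions, so edges inside a block have stretch at most $b$.
By Lemma~\ref{lem:structure}(c), an edge incident with $F^0$ has both ends in $[b+1]$.
Every other edge $\{u,v\}$ is as in Lemma~\ref{lem:structure}(d), and then
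\[
0<\pi(v)-\pi(u)\le\pi(d^{i+1}_{\rho,j})-\pi(d^i_{\rho,j})=b.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:backward}
If $\bw(G)\le b$, then some division serves all demands.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:ftt}, there is a linear extension $\pi$ of $P$ of stretch at most $b$.
We first locate the delimiters and items of each block.

\begin{claim}\label{clm:frame}
For $i\in[h+1]$ we have $\{\pi(d^i_{1,0}),\pi(d^i_{2,0})\}=\{ib,ib+1\}$.
For $i\in[h]$, all vertices of $S^i_1$ and $S^i_2$ have positions in $[ib,(i+1)b-1]$.
\end{claim}

\begin{claimproof}
A minimal element of $P$ is equal or adjacent to the first vertex of $\pi$, so its position is at most $b+1$.
Likewise, a maximal element has position at least $n-b=(h+1)b$.
Positions are distinct, so Lemma~\ref{lem:structure}(b) gives
\[
\pi(d^1_{1,0})+\pi(d^1_{2,0})\le 2b+1
\qquad\text{and}\qquad
\pi(d^{h+1}_{1,0})+\pi(d^{h+1}_{2,0})\ge 2(h+1)b+1.
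\]
Hence the $2h$ differences $\pi(d^{i+1}_{\rho,0})-\pi(d^i_{\rho,0})$ sum to at least $2hb$.
Each is at most $b$, as it belongs to an edge.
So each equals $b$, and both displayed inequalities are tight.
The two positions in the first inequality are then $b$ and $b+1$, which proves the first statement.

For $v\in S^i_\rho$, Lemma~\ref{lem:structure}(a) gives $d^i_{\rho,0}\preceq v\prec d^{i+1}_{3-\rho,0}$.
Therefore $ib\le\pi(v)\le(i+1)b$.
The position $(i+1)b$ is taken by a delimiter of block $i+1$, and the second statement follows.
\end{claimproof}

For $i\in[h]$ and $v\in S^i_\rho$, call $\varphi(v)=\pi(v)-ib\in[0,b-1]$ the \emph{phase} of $v$.
The delimiters and items of one block have distinct phases, and the phases increase along $S^i_\rho$.

\begin{claim}\label{clm:stable}
There is a round in which, for all $\rho$ and $j$, the phase of $d^i_{\rho,j}$ is the same for all blocks $i$ of the round.
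\end{claim}

\begin{claimproof}
For $i\in[h-1]$, the edge between $d^i_{\rho,j}$ and $d^{i+1}_{\rho,j}$ gives $\varphi(d^{i+1}_{\rho,j})\le\varphi(d^i_{\rho,j})$.
So for each of the $2r$ pairs $(\rho,j)$, the phase changes at most $b-1$ times as $i$ grows.
There are $2rb$ rounds and fewer than $2rb$ changes in total.
\end{claimproof}

Fix such a round.
Exactly $b-2r=N$ numbers in $[0,b-1]$ are not phases of its delimiters.
Identify them, in increasing order, with the cells $1,\dots,N$.
For $j\in[0,r-1]$, let $x_j$ and $y_j$ be the numbers of cells below $\varphi(d^i_{1,j})$ and $\varphi(d^i_{2,j})$ respectively, where $i$ is any block of the round.
Put $x_r=y_r=N$.
Both sequences are nondecreasing, and $x_0=y_0=0$ by Claim~\ref{clm:frame}, so they form a division.

Consider a demand and its block $i$ in this round.
Let $X_j$ and $Y_j$ be the sets of cells given by the phases of $A^i_{1,j}$ and $A^i_{2,j}$.
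These sets are pairwise disjoint and have the required sizes.
The items of $A^i_{\rho,j}$ come after $d^i_{\rho,j-1}$ and, if $j<r$, before $d^i_{\rho,j}$.
Thus $X_j\subseteq I_j$ and $Y_j\subseteq J_j$, and the demand is served.
\end{proof}

\subsection{From 3-SAT to Two-Row Packing}\label{sec:sat}

It remains to show that {\TRP} is NP-hard.
All bins will have roughly the same size $K$, and the information will be stored in the \emph{offsets}
\[
\xi_j=x_j-jK\qquad\text{and}\qquad \eta_j=y_j-jK.
\]
A demand that uses both $I_j$ and $J_j$ can treat their union as a single larger bin.
Consecutive unions overlap, so an excess of one cell can be passed along any number of them.
This lets a demand compare offsets that are far apart.
Moreover, a union begins at the minimum of two boundaries and ends at the maximum of two boundaries.
We use the maximum to choose a truth value and the minimum to evaluate a clause.

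\paragraph{Construction.}
Let $\psi$ be a formula with variables $z_1,\dots,z_\nu$ and $\mu\ge1$ clauses, each with three literals.
Set
\[
r=2\nu+4\mu+3,\qquad K=4r,\qquad N=rK.
\]
Note that $\xi_0=\eta_0=\xi_r=\eta_r=0$ in every division.

\subparagraph{Containers.}
The \emph{containers of index $j$} are $I_j$, $J_j$, and $H_j=I_j\cup J_j$.
When defining demands we use them as formal symbols.
The following table gives the left offset $\lo(Z)$ and the right offset $\hi(Z)$ of a container $Z$, and says what it means to \emph{load} $Z$ with an integer $d\ge4$.
\[
\begin{array}{c|c|c|c}
Z & \lo(Z) & \hi(Z) & \text{loading with } d\\ \hline
I_j & \xi_{j-1} & \xi_j & (\alpha_j,\beta_j)=(d,0)\\
J_j & \eta_{j-1} & \eta_j & (\alpha_j,\beta_j)=(0,d)\\
H_j & \min\{\xi_{j-1},\eta_{j-1}\} & \max\{\xi_j,\eta_j\} & (\alpha_j,\beta_j)=(d-4,4)
\end{array}
\]

\subparagraph{Probes.}
Let $Z$ and $Z'$ be containers of indices $i<j$, and let $p,q\in\{0,1\}$.
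The \emph{probe} $\langle Z,p;Z',q\rangle$ is obtained by loading $Z$ with $K+p$, each $H_s$ for $i<s<j$ with $K$, and $Z'$ with $K-q$.
All other entries are $0$, so the entries sum to $(j-i+1)K+p-q$.
The purpose of the probe is to enforce the inequality
\begin{equation}\label{eq:probe}
\hi(Z')\ge\lo(Z)+p-q.
\end{equation}

\subparagraph{Demands.}
Associate with the literals the bins $B(z_v)=I_{2v+1}$ and $B(\neg z_v)=J_{2v+1}$.
The instance has the following demands.
\begin{description}
\item[(D1)] The demand that loads every $I_j$ with $K-2$, and the demand that loads every $J_j$ with $K-2$.
\item[(D2)] For every $v\in[\nu]$, the probe $\langle H_1,1;H_{2v},0\rangle$.
\end{description}
For every $e\in[\mu]$, let $\lambda_1\vee\lambda_2\vee\lambda_3$ be the $e$-th clause, let $g=2\nu+4e-1$, and add these five probes.
\begin{description}
\item[(D3)] $\langle B(\lambda_1),0;I_g,1\rangle$, \ $\langle B(\lambda_2),0;J_g,1\rangle$, and $\langle B(\lambda_3),0;J_{g+2},1\rangle$.
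\item[(D4)] $\langle H_{g+1},1;I_{g+2},1\rangle$.
\item[(D5)] $\langle H_{g+3},1;H_r,0\rangle$.
\end{description}
The probes are well defined, since $2\nu+1<g$ and $g+3<r$.
None of them uses both index $1$ and index $r$, so the entries of each sum to at most $(r-1)K+1\le N$.
All numbers are polynomial in the size of $\psi$.

\begin{lemma}\label{lem:sat-forward}
If $\psi$ is satisfiable, then some division serves all demands.
\end{lemma}

\begin{proof}
Fix a satisfying assignment.
Call $(\lo(Z),\hi(Z))$ the \emph{shape} of $Z$.
Set $(\xi_1,\eta_1)=(\xi_{r-1},\eta_{r-1})=(0,1)$.
We define the remaining offsets, each exactly once, by giving the shapes of $I_j$ and $J_j$ for all odd $j\in[3,r-2]$.
These are the indices $2v+1$ of the variables and the indices $g,g+2$ of the clauses.
\begin{itemize}
\item The bin $B(\lambda)$ has shape $(0,0)$ if the literal $\lambda$ is true, and shape $(1,1)$ otherwise.
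\item In each clause select one true literal.
If it is $\lambda_1$, declare $I_g$ and $I_{g+2}$ \emph{short}.
If it is $\lambda_2$, declare $J_g$ and $I_{g+2}$ short.
If it is $\lambda_3$, declare only $J_{g+2}$ short.
A short bin has shape $(0,-1)$, and the other bin of the same index has shape $(1,1)$.
If neither $I_g$ nor $J_g$ is short, they have shapes $(0,0)$ and $(1,1)$ respectively.
\end{itemize}
All offsets lie in $[-1,1]$, so we obtain a division.
Each container $Z$ of index $j$ is the interval $((j-1)K+\lo(Z),\,jK+\hi(Z)]$.
Furthermore,
\begin{equation}\label{eq:overlap}
\min\{\xi_j,\eta_j\}\le0\quad\text{and}\quad\max\{\xi_j,\eta_j\}=1\qquad\text{for all } j\in[r-1].
\end{equation}
Every bin has at least $K-2$ cells, so the demands (D1) are served.

\begin{claim}\label{clm:serve}
The division serves a probe $\langle Z,p;Z',q\rangle$ if there are $c,c'\in\{0,1\}$ with $c\le c'$ and
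\[
\lo(Z)\le c-p,\qquad \hi(Z)\ge c,\qquad \lo(Z')\le c',\qquad \hi(Z')\ge c'-q.
\]
\end{claim}

\begin{claimproof}
Let $i<j$ be the indices of $Z$ and $Z'$, and put
\begin{align*}
Q_i&=((i-1)K+c-p,\;iK+c],\\
Q_s&=((s-1)K+c,\;sK+c]\qquad\text{for } i<s<j,\\
Q_j&=((j-1)K+c',\;jK+c'-q].
\end{align*}
These intervals are pairwise disjoint because $c\le c'$, and their sizes are the loads of the probe.
We have $Q_i\subseteq Z$ and $Q_j\subseteq Z'$ by assumption, and $Q_s\subseteq H_s$ for $i<s<j$ by~\eqref{eq:overlap}.

Let $s\in[i,j]$.
If the loaded container of index $s$ is $I_s$ or $J_s$, take $X_s=Q_s$ or $Y_s=Q_s$ respectively.
Suppose that it is $H_s$.
Since all offsets lie in $[-1,1]$, each of $I_s\setminus J_s$ and $J_s\setminus I_s$ has at most four cells.
So $Q_s\setminus I_s$ has at most four cells, and it is contained in $Q_s\cap J_s$, which has at least $K-5\ge4$ cells.
Choose a set $Y_s$ of four cells with $Q_s\setminus I_s\subseteq Y_s\subseteq Q_s\cap J_s$, and let $X_s=Q_s\setminus Y_s\subseteq I_s$.
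All sets not mentioned are empty.
\end{claimproof}

We now give $c$ and $c'$ for every probe, using~\eqref{eq:overlap} throughout.

For (D2), take $c=c'=1$.
This works because $H_1$ has shape $(0,1)$, while $\lo(H_{2v})\le0$ and $\hi(H_{2v})=1$.

In (D3) and (D4) we have $q=1$.
Take $c'=0$ if $Z'$ is short and $c'=1$ otherwise.
In the first case $Z'$ has shape $(0,-1)$, and in the second it has shape $(0,0)$ or $(1,1)$.
Either way the two conditions on $Z'$ hold.

For (D3), we have $p=0$, and we choose $c$ so that $Z=B(\lambda)$ has shape $(c,c)$.
If $Z'$ is short, then $\lambda$ is true and $c=0$.
Hence $c\le c'$.

For (D4), take $c=c'$.
We always have $\lo(H_{g+1})\le0$ and $\hi(H_{g+1})=1$, which suffices when $c=1$.
When $c=0$, the bin $I_{g+2}$ is short.
Then one of $I_g,J_g$ is short as well, so $\lo(H_{g+1})=-1$, as required.

For (D5), take $c=c'=0$.
One of $I_{g+2},J_{g+2}$ is short, so $H_{g+3}$ has shape $(-1,1)$, and $H_r$ has shape $(0,0)$.
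\end{proof}

\begin{lemma}\label{lem:sat-backward}
If some division serves all demands, then $\psi$ is satisfiable.
\end{lemma}

\begin{proof}
Fix such a division.
By (D1), every bin has at least $K-2$ cells.
Hence $j(K-2)\le x_j\le N-(r-j)(K-2)$, and the same holds for $y_j$.
All offsets therefore lie in $[-2r,2r]$.
As $K=4r$, we get
\begin{equation}\label{eq:separated}
\max\{x_{j-1},y_{j-1}\}\le\min\{x_j,y_j\}\qquad\text{for all } j\in[r].
\end{equation}

Consider a probe $\langle Z,p;Z',q\rangle$ of the instance, with indices $i<j$.
Every cell of $Z$ is greater than $(i-1)K+\lo(Z)$.
By~\eqref{eq:separated}, so is every cell of a bin of index greater than $i$.
Symmetrically, every cell of $Z'$ or of a bin of index less than $j$ is at most $jK+\hi(Z')$.
Thus the $(j-i+1)K+p-q$ cells that serve the probe lie in an interval of size $(j-i+1)K+\hi(Z')-\lo(Z)$.
This proves~\eqref{eq:probe} for every probe of the instance.

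For (D2), inequality~\eqref{eq:probe} reads $\max\{\xi_{2v},\eta_{2v}\}\ge1$.
Make $z_v$ false if $\xi_{2v}\ge1$, and true otherwise.
Since $\lo(B(z_v))=\xi_{2v}$ and $\lo(B(\neg z_v))=\eta_{2v}$, every false literal $\lambda$ has $\lo(B(\lambda))\ge1$.

Suppose that all three literals of some clause are false, and apply~\eqref{eq:probe} to the probes of this clause.
From (D3) we get $\xi_g\ge0$, $\eta_g\ge0$, and $\eta_{g+2}\ge0$.
From (D4) we get $\xi_{g+2}\ge\min\{\xi_g,\eta_g\}\ge0$.
But then (D5) gives $0=\hi(H_r)\ge\min\{\xi_{g+2},\eta_{g+2}\}+1\ge1$, which is impossible.
So the assignment satisfies $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The problem is in NP, as an ordering is a certificate.
Lemmas~\ref{lem:sat-forward} and~\ref{lem:sat-backward} give a polynomial-time reduction from \textsc{3-SAT} to {\TRP}.
Lemmas~\ref{lem:forward} and~\ref{lem:backward} give one from {\TRP} to {\BW}.
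By Lemma~\ref{lem:structure}(a), the resulting graph is a permutation graph of clique number at most~$3$.
\end{proof}

The reduction produces the poset along with the graph, so Theorem~\ref{thm:ftt} yields the following.

\begin{corollary}
Given a poset of dimension at most $2$ and width at most $3$, and an integer $b$, it is NP-complete to decide if the linear discrepancy of the poset is at most $b$.
\end{corollary}

\section{Conclusion}\label{sec:conclusion}

We have shown that {\BW} is NP-complete on permutation graphs and on trapezoid graphs, and that it has a PTAS on both classes.
The same two statements hold for cocomparability graphs of clique number at most $w$, for every fixed $w\ge3$.
None of these classes admits a fully polynomial scheme unless $\mathrm{P}=\mathrm{NP}$, since the bandwidth is an integer below $n$ and the choice $\varepsilon=1/n$ would give an exact algorithm.

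It remains open whether the running time of our scheme can be improved to $f(\varepsilon)\,n^{O(1)}$.
Also, our reduction needs many blocks, so its graphs have large diameter and large independent sets.
We do not know whether {\BW} stays hard on permutation graphs when either of these two parameters is bounded.

\end{document}
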